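\documentclass[11pt]{article}
\usepackage[scale=0.8]{geometry}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{noitemsep,nolistsep}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Proportional degenerate colouring of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be an $n$-vertex graph with maximum degree at most $\Delta$, and let $k\ge(\Delta+1)/(d+1)$.
Suppose that each vertex has a list of $k$ colours, and that colour $c$ appears in $n_c$ lists.
We prove that $G$ can be coloured from its lists so that each colour class induces a $d$-degenerate graph and each colour $c$ is used at most $\lceil n_c/k\rceil+1$ times.
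Both the bound on $k$ and the additive term $1$ are best possible for every $d\ge0$.

Since $n_c\le n$, this proves Zhang's equitable list vertex arboricity conjecture, and its analogue for every $d$, up to one vertex per colour and for all $n$.
The conjectured bound is attained exactly in several cases, including when $\Delta$ is even and $n\ge4k^3$.
Our main theorem is more general and allows variable degeneracy.
It also shows that, for any partition $X_1,\ldots,X_m$ of $V(G)$, some independent set contains at least $\lfloor |X_i|/(\Delta+1)\rfloor-1$ vertices of every $X_i$.
\end{abstract}

\section{Introduction}\label{sec:introduction}

For $k\in\mathbb N$, write $[k]=\{1,\ldots,k\}$.
A colouring of the vertices of a graph with $k$ colours is an \emph{equitable $k$-colouring} if every colour class has size $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$, where $n$ is the number of vertices.
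Hajnal and Szemer\'edi~\cite{HS1970} proved that a graph with maximum degree at most $\Delta$ has a proper equitable $k$-colouring for every $k\ge\Delta+1$. See Kierstead and Kostochka~\cite{KK2008} for a short proof.

Fewer colours are needed if the colour classes may contain edges.
A graph is \emph{$d$-degenerate} if each of its non-empty subgraphs has minimum degree at most $d$, and a colouring is \emph{$d$-degenerate} if all its classes induce such graphs.
Thus $d=0$ gives proper colourings, and $d=1$ gives \emph{tree colourings}, whose classes induce forests.
The case $d=1$ of the next conjecture was posed earlier by Wu, Zhang, and Li~\cite{WZL2013}.

\begin{conj}[Zhang and Zhang~\cite{ZZ2021}]\label{conj:ZZ}
If $k\ge(\Delta+1)/(d+1)$, then every graph with maximum degree at most $\Delta$ has an equitable $d$-degenerate $k$-colouring.
\end{conj}

Gao, Lo, and Shan~\cite{GLS2026} obtained this conclusion for $d=1$ when $k\ge(\Delta+2)/2$ and $n\ge3\Delta^4$, and for all $d\ge1$ when $k\ge\Delta/d+1$.
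They remarked that for $d\ge2$, a new idea would be required even to come within an additive constant of the conjectured number of colours.
The case $d=1$ has since been settled by Niu and Zhang~\cite{NZ2026} and by Gao and Shan~\cite{GS2026}.

This paper concerns the list versions of these problems.
A \emph{$k$-assignment} $L$ gives each vertex $v$ a list $L(v)$ of $k$ colours, and an \emph{$L$-colouring} gives each vertex a colour from its list.
An $L$-colouring is \emph{equitable} if no colour is used more than $\lceil n/k\rceil$ times.

\begin{conj}[Kostochka, Pelsmajer, and West~\cite{KPW2003}]\label{conj:KPW}
If $k\ge\Delta(G)+1$, then $G$ has a proper equitable $L$-colouring for every $k$-assignment $L$.
\end{conj}

\begin{conj}[Zhang~\cite{Z2016}]\label{conj:Z}
If $k\ge(\Delta(G)+1)/2$, then $G$ has an equitable tree $L$-colouring for every $k$-assignment $L$.
\end{conj}

Kierstead and Kostochka~\cite{KK2013} proved Conjecture~\ref{conj:KPW} for $\Delta(G)\le7$, and showed that $\Delta+2$ colours suffice when $n\ge\Delta^3$.
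Zhang~\cite{Z2016} verified Conjecture~\ref{conj:Z} for several graph classes, including $2$-degenerate graphs and planar graphs with maximum degree at least $8$.
See~\cite{KMP2020} for further work on it, and~\cite{DFS2020} for equitable $d$-degenerate list colouring.

A colour that appears in few lists should be used correspondingly rarely.
Let $n_c$ be the number of lists containing $c$.
Kaul, Mudrock, Pelsmajer, and Reiniger~\cite{KMPR2019} call an $L$-colouring \emph{proportional} if each colour $c$ is used $\lfloor n_c/k\rfloor$ or $\lceil n_c/k\rceil$ times. Recent bounds on the list size that guarantees such a colouring appear in~\cite{GM2026,M2026}.
We show that the proportional upper bound can be met to within one vertex, for every $d$ and with the smallest possible lists.

\begin{thm}\label{thm:list}
Let $d,\Delta\ge0$ and $k\ge(\Delta+1)/(d+1)$ be integers.
Let $G$ be a graph with maximum degree at most $\Delta$, and let $L$ be a $k$-assignment for $G$.
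Then $G$ has a $d$-degenerate $L$-colouring in which each colour $c$ is used at most $\lceil n_c/k\rceil+1$ times.
\end{thm}

The graph $K_{\Delta+1}$ with identical lists shows that the bound on $k$ cannot be lowered.
The additive term $1$ cannot be removed for any $d$, as we show in Proposition~\ref{prop:sharp}.

Since $n_c\le n$, Theorem~\ref{thm:list} gives Conjectures~\ref{conj:KPW} and~\ref{conj:Z}, and their analogue for every $d$, with $\lceil n/k\rceil+1$ in place of $\lceil n/k\rceil$.
We do not remove this extra vertex in general, so we do not settle Conjectures~\ref{conj:ZZ}--\ref{conj:Z} in full.
We do remove it in the following cases.

\begin{thm}\label{thm:exact}
Let $d,\Delta,k,G$ and $L$ be as in Theorem~\ref{thm:list}, and let $n=|V(G)|$.
Then $G$ has an equitable $d$-degenerate $L$-colouring if at least one of the following holds:
\begin{enumerate}[label={\rm(\alph*)}]
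\item $k\le3$;\label{ex:a}
\item $n\equiv1$ or $2\pmod k$;\label{ex:b}
\item at most two colours appear in more than $n-k$ lists;\label{ex:c}
\item $k\ge(\Delta+2)/(d+1)$ and $n\ge2(d+1)k^3$.\label{ex:d}
\end{enumerate}
In case~\ref{ex:d}, $G$ also has an equitable $d$-degenerate $k$-colouring.
\end{thm}

Case~\ref{ex:d} extends the tree colouring theorem of~\cite{GLS2026} to lists and to all $d$.
It shows that for large graphs, Conjectures~\ref{conj:ZZ} and~\ref{conj:Z} hold with at most one extra colour.
No extra colour is needed unless $d+1$ divides $\Delta+1$.

Our main theorem is stated in the setting of variable degeneracy, due to Borodin, Kostochka, and Toft~\cite{BKT2000}.
Let $\mathcal C$ be a finite set of colours, and let $f=(f_c)_{c\in\mathcal C}$ be a family of functions from $V(G)$ to the non-negative integers.
A set $S\subseteq V(G)$ is \emph{$c$-good} if every non-empty $S'\subseteq S$ contains a vertex $v$ with fewer than $f_c(v)$ neighbours in $S'$.
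In particular, a $c$-good set contains no vertex with $f_c(v)=0$.
An \emph{$f$-colouring} is a colouring in which the class of each colour $c$ is $c$-good.
One exists greedily if $\sum_c f_c(v)$ exceeds the degree of $v$ for every $v$.
The following theorem controls the sizes of its classes.

\begin{thm}\label{thm:main}
Let $K\in\mathbb N$, and let $G$ be an $n$-vertex graph with $\Delta(G)<K$.
Suppose that $\sum_{c\in\mathcal C}f_c(v)=K$ for every vertex $v$, and put
\begin{align*}
\mu_c=\frac1K\sum_{v\in V(G)}f_c(v).
\end{align*}
Then $G$ has an $f$-colouring in which each colour $c$ is used at most $\lceil\mu_c\rceil+1$ times.

More generally, let $(s_c)_{c\in\mathcal C}$ be non-negative integers such that
\begin{align}\label{eqn:hall}
\sum_{c\in B}(s_c-\mu_c)\ge\max\{0,|B|-2\}
\qquad\text{for all $B\subseteq\mathcal C$ with }\sum_{c\in B}s_c<n.
\end{align}
Then $G$ has an $f$-colouring in which each colour $c$ is used at most $s_c$ times.
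\end{thm}

Theorem~\ref{thm:main} also applies to independent transversals.
Haxell~\cite{H2001} proved that if $V(G)$ is partitioned into parts of size at least $2\Delta$, then some independent set meets every part.
After splitting the parts, this gives an independent set with at least $\lfloor|X|/(2\Delta)\rfloor$ vertices in each part $X$.
Aharoni et al.~\cite{AABCKLZ2017} asked when the natural share of every part can be obtained up to one vertex, which they call almost fair representation.
We obtain this for all graphs at the density $1/(\Delta+1)$, which is optimal for disjoint copies of $K_{\Delta+1}$.

\begin{thm}\label{thm:fair}
Let $0\le d\le\Delta$, let $G$ be a graph with maximum degree at most $\Delta$, and let $X_1,\ldots,X_m$ be a partition of $V(G)$.
Then there is a set $S\subseteq V(G)$ such that $G[S]$ is $d$-degenerate and
\begin{align*}
|S\cap X_i|\ge\left\lfloor\frac{(d+1)|X_i|}{\Delta+1}\right\rfloor-1\qquad\text{for all $i\in[m]$.}
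\end{align*}
\end{thm}

\subsection{Structure of the paper}

Section~\ref{sec:property} contains the core of the argument. There we study an extremal attempt to extend a partial colouring, and extract a counting inequality from its failure.
In Section~\ref{sec:proportional}, we deduce Theorems~\ref{thm:main}, \ref{thm:list} and~\ref{thm:fair}, and give an example showing that they are sharp.
Theorem~\ref{thm:exact} is proved in Section~\ref{sec:equitable}.
No external results are used in the proofs.

\subsection{Notation}

All graphs are finite and simple.
For $v\in V(G)$ and $S\subseteq V(G)$, let $d_G(v)$ be the degree of $v$ and let $d_G(v,S)$ be the number of its neighbours in $S$.
We write $\overline S=V(G)\setminus S$.
Given a colouring, $V_c$ denotes the class of colour $c$.
For $B\subseteq\mathcal C$ and $v\in V(G)$, let
\begin{align*}
s(B)=\sum_{c\in B}s_c\qquad\text{and}\qquad\alpha_B(v)=\sum_{c\in\mathcal C\setminus B}f_c(v).
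\end{align*}

\section{Properties of a minimal scheme}\label{sec:property}

As in~\cite{KK2008,GLS2026}, we move vertices towards classes with spare room, and count edges when no move is available.
We organise the moves by a lexicographically minimal sequence, a device taken from Haxell's work on transversals~\cite{H1995,H2001}.
Local recolouring arguments for approximate balance were also used by Bernshteyn and Conley~\cite{BC2021}.

The additional ingredient is a notion of heavy vertex.
Suppose that a set $Y$ of vertices is trapped in a set $B$ of full colours.
A vertex outside $Y$ with sufficiently few neighbours outside $Y$ fits into a colour outside $B$, however the other vertices outside $Y$ are coloured.
We call such a vertex heavy.
If $Y$ is larger than its share, then some $y\in Y$ is kept out of some colour $c\notin B$ only because of its heavy neighbours.
We reserve a place for $y$ in $c$ and evict those neighbours one at a time.
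Each reservation removes one vertex from $Y$, but leads to a new full colour.
One spare vertex per colour therefore pays for all the reservations.

We use the following immediate consequences of the definition.

\begin{fact}\label{fact:good}
Let $S$ be a $c$-good set.
\begin{enumerate}[label={\rm(\alph*)}]
\item Every subset of $S$ is $c$-good.
\item If $d_G(v,S)<f_c(v)$, then $S\cup\{v\}$ is $c$-good.
\end{enumerate}
\end{fact}

Throughout this section, we fix an $n$-vertex graph $G$, a family $f$ with
\begin{align}\label{eqn:degree}
\sum_{c\in\mathcal C}f_c(v)>d_G(v)\qquad\text{for all $v\in V(G)$,}
\end{align}
and non-negative integers $(s_c)_{c\in\mathcal C}$.
A colouring of a set of vertices is \emph{admissible} if each class $V_c$ is $c$-good and satisfies $|V_c|\le s_c$.
A colour $c$ is \emph{full} if $|V_c|=s_c$.

We assume that $V(G)$ has no admissible colouring.
Fix a maximal set $D\subseteq V(G)$ that has one, and fix a vertex $u\notin D$.
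Thus $D\cup\{u\}$ has no admissible colouring.

A \emph{request} is a triple $(y,c,H)$ with $y\in V(G)$, $c\in\mathcal C$ and $H\subseteq V(G)$.
It records that $y$ would like to enter $V_c$ once the vertices of $H$ have left.
It is a \emph{space request} if $H=\emptyset$, and an \emph{eviction request} otherwise.

Let $\varphi$ be an admissible colouring of $D$, and let $R_i=(y_i,c_i,H_i)$, for $i\in[p]$, be requests, where $p\ge0$.
For $i\in[p+1]$, define
\begin{align*}
B_i&=\{c_j\colon j<i,\ H_j=\emptyset\},&
P_i&=\{y_j\colon j<i,\ H_j\ne\emptyset\},\\
U_i&=\{u\}\cup\bigcup_{c\in B_i}V_c,&
Y_i&=U_i\setminus P_i,&
A_i&=U_i\cup\bigcup_{j<i}H_j.
\end{align*}
Informally, $A_i$ contains the vertices that we would like to move at stage $i$, and $P_i$ contains those that hold a reservation.
The sets $B_i$, $P_i$, $U_i$ and $A_i$ increase with $i$.
A vertex $x\in\overline{Y_i}$ is \emph{$i$-heavy} if
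\begin{align}\label{eqn:heavy}
d_G(x,\overline{Y_i})\le\alpha_{B_i}(x)-2.
\end{align}
This property depends only on $B_i$ and $Y_i$.

We call $\mathcal S=(\varphi;R_1,\ldots,R_p)$ a \emph{scheme} of \emph{length} $p$ if the following hold.
\begin{enumerate}[label={\rm(S\arabic*)}]
\item For all $i\in[p]$, we have $y_i\in A_i\setminus V_{c_i}$, $c_i\notin B_i$ and $H_i\subseteq V_{c_i}$.\label{S1}
\item If $H_i\ne\emptyset$, then $i\ge2$, $H_{i-1}=\emptyset$, $y_i\in Y_i$, and every vertex of $H_i$ is $i$-heavy.\label{S2}
\item For all $c\in\mathcal C$ and all $J\subseteq\{j\in[p]\colon c_j=c\}$, the set\label{S3}
\begin{align*}
V_c(J)=\Bigl(V_c\setminus\bigcup_{j\in J}H_j\Bigr)\cup\{y_j\colon j\in J\}
\end{align*}
is $c$-good.
\item If $H_i=\emptyset$, then $c_i$ is full.\label{S4}
\end{enumerate}
Condition~\ref{S3} says that any collection of requests for a colour can be granted simultaneously, if we ignore the size of the class.
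Every initial segment of a scheme is a scheme.

A request is \emph{valid} for a scheme if the sequence obtained by appending it satisfies \ref{S1}--\ref{S3}.
Appending a valid request gives a scheme, unless it is a space request for a colour that is not full.
The next lemma deals with this exception.
We say that a scheme $\mathcal S'$, with sets $H'_1,H'_2,\ldots$, \emph{improves} $\mathcal S$ if there is an index $j$, at most the length of each scheme, such that $|H'_h|=|H_h|$ for all $h<j$ and $|H'_j|<|H_j|$.

\begin{lem}\label{lem:push}
Let $\mathcal S=(\varphi;R_1,\ldots,R_p)$ be a scheme.
Suppose that $(v,c,\emptyset)$ is valid for $\mathcal S$ and that $c$ is not full.
Then some scheme improves $\mathcal S$.
\end{lem}

\begin{proof}
We use induction on $p$.
Let $\varphi'$ be obtained from $\varphi$ by giving $v$ the colour $c$.
The set $V_c\cup\{v\}$ is $c$-good by~\ref{S3}, and $c$ is not full, so $\varphi'$ is admissible.
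Since $D\cup\{u\}$ has no admissible colouring, $v\ne u$.
As $v\in A_{p+1}$ and $A_1=\{u\}$, this rules out $p=0$.

Let $j\in[p]$ be the index with $v\in A_{j+1}\setminus A_j$.
Then $v\in V_{c_j}$, and either $v\in H_j$ or $H_j=\emptyset$.
In particular, $c_j\ne c$.
Since $v\notin A_j$, we have
\begin{align}\label{eqn:inactive}
v\notin U_j,\qquad v\notin H_h\text{ for all $h<j$},\qquad v\ne y_h\text{ for all $h\le j$}.
\end{align}
Put
\begin{align*}
\mathcal S'=(\varphi';R_1,\ldots,R_{j-1})\qquad\text{and}\qquad R'=(y_j,c_j,H_j\setminus\{v\}).
\end{align*}
We claim that $\mathcal S'$ is a scheme and that $R'$ is valid for it.

Only the classes of $c$ and $c_j$ have changed.
Neither colour lies in $B_j$: the first is not full under $\varphi$, and the second is excluded by~\ref{S1}.
Hence, for every $h\le j$, the sets $B_h,P_h,U_h,Y_h,A_h$ and the set of $h$-heavy vertices are unchanged.
Together with~\eqref{eqn:inactive}, this gives \ref{S1} and~\ref{S2} for $R_1,\ldots,R_{j-1},R'$, and gives \ref{S4} for $R_1,\ldots,R_{j-1}$.

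It remains to check~\ref{S3}, so let $J\subseteq[j]$ index requests for a single colour.
If this colour is $c$, then the new set in~\ref{S3} is $V_c(J)\cup\{v\}$, where $V_c(J)$ refers to $\mathcal S$.
This set is $c$-good because $(v,c,\emptyset)$ is valid for $\mathcal S$.
If the colour is $c_j$, then the new set is a subset of $V_{c_j}(J)$, and Fact~\ref{fact:good} applies.
For any other colour the set is unchanged.
This proves the claim.

If $H_j\setminus\{v\}\ne\emptyset$, then $v\in H_j$, and appending $R'$ to $\mathcal S'$ gives a scheme that improves $\mathcal S$ at index $j$.
Otherwise, $R'$ is a valid space request for $\mathcal S'$.
Its colour $c_j$ is not full under $\varphi'$, since $v$ has just left that class.
As $\mathcal S'$ has length $j-1<p$, the induction hypothesis gives a scheme that improves $\mathcal S'$.
This scheme also improves $\mathcal S$.
\end{proof}

By~\ref{S1}, the space requests of a scheme have distinct colours.
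By~\ref{S2}, each eviction request directly follows a space request.
Thus every scheme has length at most $2|\mathcal C|$, and there are finitely many schemes.
There is at least one, of length zero.
We call a scheme \emph{minimal} if
\begin{align*}
(|H_1|,\ldots,|H_p|,\infty)
\end{align*}
is lexicographically least among all schemes, with $\varphi$ also allowed to vary.

From now on, fix a minimal scheme $\mathcal S=(\varphi;R_1,\ldots,R_p)$.
We write $B,P,U,Y,A$ for $B_{p+1},P_{p+1},U_{p+1},Y_{p+1},A_{p+1}$, and say \emph{heavy} for $(p+1)$-heavy.
For $c\notin B$, let
\begin{align*}
W_c=V_c\cup\{y_j\colon j\in[p],\ c_j=c\}.
\end{align*}

In the next lemma, statements~\ref{b} and~\ref{c} express the minimality of $\mathcal S$.
Statement~\ref{d} is where heaviness is used, and it will bound $|P|$.
Statements~\ref{e} and~\ref{f} supply the edges that we count.

\begin{lem}\label{lem:properties}
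The following statements hold.
\begin{enumerate}[label={\rm(\alph*)}]
\item The sets $W_c$ with $c\notin B$ are pairwise disjoint subsets of $\overline Y$, and $W_c\setminus V_c\subseteq P\subseteq U$.\label{a}
\item If $i\in[p+1]$ and $(y,c,H)$ is valid for $(\varphi;R_1,\ldots,R_{i-1})$, then $i\le p$ and $|H|\ge|H_i|$.\label{b}
\item If $c\notin B$ and $v\in A\setminus V_c$, then $d_G(v,W_c)\ge f_c(v)$.\label{c}
\item We have $p\ge1$ and $H_p=\emptyset$.\label{d}
\item Every $v\in P$ satisfies $d_G(v,\overline Y)\ge\alpha_B(v)$. In particular, no vertex of $P$ is heavy.\label{e}
\item If $y\in Y$ and $c\notin B$, then $y$ has at least $f_c(y)$ neighbours in $W_c$ that are not heavy.\label{f}
\end{enumerate}
\end{lem}

\begin{proof}
Proof of~\ref{a}:
Every request for a colour $c\notin B$ is an eviction request, so $W_c\setminus V_c\subseteq P$.
By~\ref{S2}, the vertices $y_j$ of the eviction requests are distinct and lie in $U$.
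The classes $V_c$ with $c\notin B$ are disjoint from one another and from $U$.
As $Y=U\setminus P$, the statement follows.

Proof of~\ref{b}:
If $H=\emptyset$ and $c$ is not full, then Lemma~\ref{lem:push} gives a scheme that improves an initial segment of $\mathcal S$.
It then improves $\mathcal S$, contradicting minimality.
So appending $(y,c,H)$ to $(\varphi;R_1,\ldots,R_{i-1})$ gives a scheme.
If $i=p+1$ or $|H|<|H_i|$, this scheme contradicts the minimality of $\mathcal S$.

\medskip
For the remaining statements, we use the following observation.
Suppose that
\begin{align}\label{eqn:fit}
c\notin B,\qquad v\in A\setminus V_c,\qquad H\subseteq V_c,\qquad d_G(v,W_c\setminus H)<f_c(v).
\end{align}
Then appending $(v,c,H)$ to $\mathcal S$ preserves \ref{S1} and~\ref{S3}.
The first is clear.
For the second, each new set in~\ref{S3} has the form $(V_c(J)\setminus H)\cup\{v\}$ with $J\subseteq[p]$.
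Here $V_c(J)\setminus H$ is a $c$-good subset of $W_c\setminus H$, so Fact~\ref{fact:good} applies.
\medskip

Proof of~\ref{c}:
If $d_G(v,W_c)<f_c(v)$, then \eqref{eqn:fit} holds with $H=\emptyset$.
So $(v,c,\emptyset)$ is valid for $\mathcal S$, contradicting~\ref{b} with $i=p+1$.

Proof of~\ref{d}:
If $p=0$, then $B=\emptyset$, and \ref{a} and~\ref{c} give $d_G(u)\ge\sum_{c\in\mathcal C}f_c(u)$.
This contradicts~\eqref{eqn:degree}, so $p\ge1$.

Suppose that there is a vertex $x\in H_p$.
Then $B=B_p$ and $Y=Y_p\setminus\{y_p\}$.
Since $x$ is $p$-heavy, \ref{a} and~\eqref{eqn:heavy} imply that
\begin{align*}
\sum_{c\notin B}d_G(x,W_c)\le d_G(x,\overline Y)\le d_G(x,\overline{Y_p})+1\le\alpha_B(x)-1.
\end{align*}
Hence $d_G(x,W_c)<f_c(x)$ for some $c\notin B$.
As $x\in A$, statement~\ref{c} forces $x\in V_c$, that is, $c=c_p$.

Now replace $H_p$ by $H_p\setminus\{x\}$.
Conditions \ref{S1} and~\ref{S2} still hold.
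Each set in~\ref{S3} either stays the same, or is a $c$-good subset of $W_c$ that gains the vertex $x$.
In the latter case it remains $c$-good by Fact~\ref{fact:good}.
Thus $(y_p,c_p,H_p\setminus\{x\})$ is valid for $(\varphi;R_1,\ldots,R_{p-1})$, contradicting~\ref{b} with $i=p$.

Proof of~\ref{e}:
A vertex $v\in P$ lies in $U$.
So it lies in $A$, and in no class $V_c$ with $c\notin B$.
Summing~\ref{c} over all $c\notin B$ and using~\ref{a}, we obtain $d_G(v,\overline Y)\ge\alpha_B(v)$.

Proof of~\ref{f}:
Suppose not, and let $H$ be the set of heavy neighbours of $y$ in $W_c$.
By \ref{a} and~\ref{e}, $H\subseteq V_c$.
Thus \eqref{eqn:fit} holds with $v=y$.
Appending $(y,c,H)$ also preserves~\ref{S2}, because $y\in Y$, every vertex of $H$ is heavy, and \ref{d} holds.
So $(y,c,H)$ is valid for $\mathcal S$, contradicting~\ref{b}.
\end{proof}

Only the following consequence is needed in the later sections.

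\begin{lem}\label{lem:count}
Let $G$ be an $n$-vertex graph, let $f$ satisfy~\eqref{eqn:degree}, and let $(s_c)_{c\in\mathcal C}$ be non-negative integers.
Suppose that $G$ has no $f$-colouring in which each colour $c$ is used at most $s_c$ times.
Then there are a non-empty set $B\subseteq\mathcal C$, a set $Y\subseteq V(G)$ and an integer $q$ with $0\le q\le|B|-1$ such that
\begin{align}
s(B)<n,\qquad |Y|=s(B)+1-q,\label{eqn:size}
\end{align}
and
\begin{align}
\sum_{y\in Y}\alpha_B(y)\le\sum_{x\in\overline Y}\max\{0,\,d_G(x)+1-\alpha_B(x)\}-q.\label{eqn:count}
\end{align}
\end{lem}

\begin{proof}
Take $B$ and $Y$ from a minimal scheme, and let $q=|P|$.
The scheme has $|B|$ space requests and $q$ eviction requests.
By~\ref{S2} and Lemma~\ref{lem:properties}\ref{d}, it begins and ends with a space request, and no two eviction requests are consecutive.
Hence $B\ne\emptyset$ and $q\le|B|-1$.
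By~\ref{S4}, $|U|=s(B)+1$.
Since $P\subseteq U\subseteq V(G)$, this gives~\eqref{eqn:size}.

Let $X$ be the set of vertices of $\overline Y$ that are not heavy.
By Lemma~\ref{lem:properties}\ref{a} and~\ref{f}, each $y\in Y$ has at least $\alpha_B(y)$ neighbours in $X$.
Therefore
\begin{align*}
\sum_{y\in Y}\alpha_B(y)\le\sum_{x\in X}d_G(x,Y).
\end{align*}
Each $x\in X$ has $d_G(x,\overline Y)\ge\alpha_B(x)-1$, and so $d_G(x,Y)\le d_G(x)+1-\alpha_B(x)$.
By Lemma~\ref{lem:properties}\ref{e}, the $q$ vertices of $P$ lie in $X$ and satisfy the stronger bound $d_G(x,Y)\le d_G(x)-\alpha_B(x)$.
Summing these bounds gives~\eqref{eqn:count}.
\end{proof}

\section{Proportional colourings}\label{sec:proportional}

The main theorem now follows by comparing \eqref{eqn:size} with~\eqref{eqn:count}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The integers $s_c=\lceil\mu_c\rceil+1$ satisfy~\eqref{eqn:hall}, so it suffices to prove the second statement.
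Suppose that it fails, and take $B$, $Y$ and $q$ from Lemma~\ref{lem:count}.
For $v\in V(G)$, let
\begin{align*}
\beta(v)=\sum_{c\in B}f_c(v)=K-\alpha_B(v).
\end{align*}
Since $\beta(x)\ge0$ and $d_G(x)+1\le K$, we have $\max\{0,d_G(x)+1-\alpha_B(x)\}\le\beta(x)$ for every vertex $x$.
Adding $\sum_{y\in Y}\beta(y)$ to both sides of~\eqref{eqn:count}, we obtain
\begin{align}\label{eqn:share}
K|Y|\le\sum_{v\in V(G)}\beta(v)-q=K\sum_{c\in B}\mu_c-q.
\end{align}
As $s(B)<n$, condition~\eqref{eqn:hall} applies to $B$.
If $q=0$, then $|Y|=s(B)+1>\sum_{c\in B}\mu_c$.
If $q\ge1$, then $|Y|\ge s(B)+2-|B|\ge\sum_{c\in B}\mu_c$.
Both cases contradict~\eqref{eqn:share}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Let $\mathcal C$ be the union of the lists, let $K=(d+1)k>\Delta$, and define
\begin{align}\label{eqn:f}
f_c(v)=
\begin{cases}
d+1&\text{if $c\in L(v)$,}\\
0&\text{otherwise.}
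\end{cases}
\end{align}
The $f$-colourings of $G$ are precisely its $d$-degenerate $L$-colourings, and $\mu_c=n_c/k$.
Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fair}]
Let $K=\Delta+1$ and $\mathcal C=\{0\}\cup[m]$.
Set $f_0(v)=d+1$ for all $v$.
For $i\in[m]$, set $f_i(v)=K-d-1$ if $v\in X_i$, and $f_i(v)=0$ otherwise.
Take an $f$-colouring given by the first statement of Theorem~\ref{thm:main}, and let $S=V_0$.
Then $G[S]$ is $d$-degenerate.
Every vertex of $X_i$ has colour $0$ or $i$, so
\[
|S\cap X_i|\ge|X_i|-\left\lceil\frac{(K-d-1)|X_i|}{K}\right\rceil-1
=\left\lfloor\frac{(d+1)|X_i|}{K}\right\rfloor-1.\qedhere
\]
\end{proof}

We finish this section by showing that the additive term $1$ is necessary in each of these three theorems.
The example is a simple relative of the known graphs without independent transversals; see Szab\'o and Tardos~\cite{ST2006}.

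\begin{prop}\label{prop:sharp}
Let $d\ge0$, $k\ge d+3$ and $\Delta=(d+1)k-1$.
There is a graph $G$ with maximum degree at most $\Delta$ for which the following hold.
\begin{enumerate}[label={\rm(\alph*)}]
\item $V(G)$ can be partitioned into blocks of size $k$ so that no set meeting every block induces a $d$-degenerate graph.\label{sh:a}
\item There is a $k$-assignment $L$ such that every $d$-degenerate $L$-colouring uses some colour $c$ more than $\lceil n_c/k\rceil$ times.\label{sh:b}
\end{enumerate}
\end{prop}

\begin{proof}
Take $d+2$ disjoint copies of the complete $(d+2)$-partite graph with parts of size $k-1$.
Enlarge each part to a block by adding one new vertex.
Join two new vertices exactly when they were added to different copies.
The old vertices have degree $(d+1)(k-1)\le\Delta$, and the new vertices have degree $(d+1)(d+2)\le(d+1)(k-1)\le\Delta$.

Let $S$ meet every block.
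If $S$ contains no new vertex of some copy, then it contains a $K_{d+2}$ inside that copy.
Otherwise, $S$ contains a new vertex of every copy, and these vertices form a $K_{d+2}$.
In either case $G[S]$ is not $d$-degenerate, which proves~\ref{sh:a}.

For~\ref{sh:b}, give the vertices of each block a list consisting of the colour $0$ and $k-1$ colours private to that block.
Each private colour $c$ has $\lceil n_c/k\rceil=1$.
If no private colour is used twice, then the class of colour $0$ meets every block, contradicting~\ref{sh:a}.
\end{proof}

\section{Equitable colourings}\label{sec:equitable}

The first three cases of Theorem~\ref{thm:exact} follow from condition~\eqref{eqn:hall}.
In the last case, the bound on $\Delta$ saves one edge at every vertex outside $Y$.
For large $n$, this outweighs the vertices lost to reservations.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $t=d+1$ and $K=tk$, and define $f$ by~\eqref{eqn:f}.
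Thus $\mu_c=n_c/k\le n/k$.

\medskip\noindent\textbf{Cases \ref{ex:a}, \ref{ex:b} and~\ref{ex:c}.}
Let $s_c=\lceil n/k\rceil$ for all $c$.
By Theorem~\ref{thm:main}, it suffices to verify~\eqref{eqn:hall}.
Let $B$ be a set of $b$ colours with $s(B)<n$, so that $b\le k-1$.
Since $s_c\ge\mu_c$ for all $c$, condition~\eqref{eqn:hall} holds when $b\le2$.
This settles case~\ref{ex:a}, and we may assume that $b\ge3$ and $k\ge4$.

In case~\ref{ex:b}, we have $s_c-\mu_c\ge(k-2)/k$ for all $c$.
Hence
\begin{align*}
\sum_{c\in B}(s_c-\mu_c)\ge b-\frac{2b}{k}\ge b-2.
\end{align*}
In case~\ref{ex:c}, all but at most two colours have $n_c\le n-k$, and so $s_c-\mu_c\ge1$.
Again the sum is at least $b-2$.

\medskip\noindent\textbf{Case \ref{ex:d}.}
We prove that $G$ has an $f$-colouring with $|V_c|\le s_c$ for all $c$ whenever
\begin{align}\label{eqn:capacities}
s_c\ge\lfloor n/k\rfloor\text{ for all $c$,}\qquad\text{and}\qquad s(B)\ge n\text{ for all $B\subseteq\mathcal C$ with $|B|=k$.}
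\end{align}
Taking $s_c=\lceil n/k\rceil$ then gives an equitable $L$-colouring.
To obtain an equitable $k$-colouring, let every list be $[k]$, and choose $s_1,\ldots,s_k\in\{\lfloor n/k\rfloor,\lceil n/k\rceil\}$ with sum $n$.

Suppose that there is no such $f$-colouring.
Take $B$, $Y$ and $q$ from Lemma~\ref{lem:count}, and let $b=|B|$.
By \eqref{eqn:size} and~\eqref{eqn:capacities}, we have $1\le b\le k-1$ and
\begin{align}\label{eqn:Ylower}
|Y|\ge b\lfloor n/k\rfloor+2-b>b\left(\frac nk-2\right).
\end{align}
Every vertex $v$ has $\alpha_B(v)\ge t(k-b)$ and $d_G(v)\le tk-2$.
Hence $\max\{0,d_G(v)+1-\alpha_B(v)\}\le tb-1$.
Now \eqref{eqn:count} gives $t(k-b)|Y|\le(tb-1)(n-|Y|)$, that is,
\begin{align*}
(tk-1)|Y|\le(tb-1)n.
\end{align*}
Substituting~\eqref{eqn:Ylower} and rearranging, we obtain
\begin{align*}
\frac nk\le n\left(1-\frac bk\right)<2b(tk-1)<2tk^2.
\end{align*}
This contradicts $n\ge2tk^3$.
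\end{proof}

We close with the obstacle to proving the conjectures in full by this method.
The only loss in our argument is the term $q\le|B|-1$ in~\eqref{eqn:size}.
Proposition~\ref{prop:sharp} shows that this loss cannot be avoided for proportional bounds.
By Theorem~\ref{thm:exact}\ref{ex:c}, it affects the equitable bound only when at least three colours are each missing from fewer than $k$ lists.
A complete proof would have to exploit these almost universal colours, which our argument does not do.

It would also be interesting to have matching lower bounds on the class sizes.
Is there an absolute constant $C$ such that, under the hypotheses of Theorem~\ref{thm:list}, some $d$-degenerate $L$-colouring uses every colour $c$ between $n_c/k-C$ and $n_c/k+C$ times?

\begin{thebibliography}{99}

\bibitem{AABCKLZ2017}
R.~Aharoni, N.~Alon, E.~Berger, M.~Chudnovsky, D.~Kotlar, M.~Loebl, and R.~Ziv.
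Fair representation by independent sets.
In \emph{A Journey Through Discrete Mathematics}, pages 31--58. Springer, 2017.

\bibitem{BC2021}
A.~Bernshteyn and C.~T. Conley.
Equitable colourings of Borel graphs.
\emph{Forum Math. Pi}, 9:e12, 2021.

\bibitem{BKT2000}
O.~V. Borodin, A.~V. Kostochka, and B.~Toft.
Variable degeneracy: extensions of Brooks' and Gallai's theorems.
\emph{Discrete Math.}, 214:101--112, 2000.

\bibitem{DFS2020}
E.~Drgas-Burchardt, H.~Furma\'nczyk, and E.~Sidorowicz.
Equitable $d$-degenerate choosability of graphs.
arXiv:2003.09722, 2020.

\bibitem{GLS2026}
Y.~Gao, A.~Lo, and S.~Shan.
Equitable tree colouring of graphs.
arXiv:2604.13606, 2026.

\bibitem{GS2026}
Y.~Gao and S.~Shan.
Equitable tree coloring of graphs II.
arXiv:2612.01948, 2026.

\bibitem{GM2026}
K.~Grace and J.~A. Mudrock.
An upper bound on the proportional choice number of a graph.
arXiv:2611.24740, 2026.

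\bibitem{HS1970}
A.~Hajnal and E.~Szemer\'edi.
Proof of a conjecture of P.~Erd\H{o}s.
In \emph{Combinatorial Theory and its Applications, II}, pages 601--623. North-Holland, 1970.

\bibitem{H1995}
P.~E. Haxell.
A condition for matchability in hypergraphs.
\emph{Graphs Combin.}, 11:245--248, 1995.

\bibitem{H2001}
P.~E. Haxell.
A note on vertex list colouring.
\emph{Combin. Probab. Comput.}, 10:345--347, 2001.

\bibitem{KMP2020}
H.~Kaul, J.~A. Mudrock, and M.~J. Pelsmajer.
On equitable list arboricity of graphs.
arXiv:2008.08926, 2020.

\bibitem{KMPR2019}
H.~Kaul, J.~A. Mudrock, M.~J. Pelsmajer, and B.~Reiniger.
Proportional choosability: a new list analogue of equitable coloring.
\emph{Discrete Math.}, 342:2371--2383, 2019.

\bibitem{KK2008}
H.~A. Kierstead and A.~V. Kostochka.
A short proof of the Hajnal--Szemer\'edi theorem on equitable colouring.
\emph{Combin. Probab. Comput.}, 17:265--270, 2008.

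\bibitem{KK2013}
H.~A. Kierstead and A.~V. Kostochka.
Equitable list coloring of graphs with bounded degree.
\emph{J. Graph Theory}, 74:309--334, 2013.

\bibitem{KPW2003}
A.~V. Kostochka, M.~J. Pelsmajer, and D.~B. West.
A list analogue of equitable coloring.
\emph{J. Graph Theory}, 44:166--177, 2003.

\bibitem{M2026}
J.~A. Mudrock.
Improved bounds on proportional choice numbers.
arXiv:2610.33914, 2026.

\bibitem{NZ2026}
B.~Niu and X.~Zhang.
A proof of the equitable vertex arboricity conjecture.
arXiv:2611.40441, 2026.

\bibitem{ST2006}
T.~Szab\'o and G.~Tardos.
Extremal problems for transversals in graphs with bounded degree.
\emph{Combinatorica}, 26:333--351, 2006.

\bibitem{WZL2013}
J.-L. Wu, X.~Zhang, and H.~Li.
Equitable vertex arboricity of graphs.
\emph{Discrete Math.}, 313:2696--2701, 2013.

\bibitem{ZZ2021}
H.~Zhang and X.~Zhang.
Theoretical aspects of equitable partition of networks into sparse modules.
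\emph{Theoret. Comput. Sci.}, 871:51--61, 2021.

\bibitem{Z2016}
X.~Zhang.
Equitable list point arboricity of graphs.
\emph{Filomat}, 30:373--378, 2016.

\end{thebibliography}

\end{document}
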